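\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ak}{\mathcal A_k}
\newcommand{\dtv}{d_{\mathrm{TV}}}
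\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\diam}{\operatorname{diam}}

\title{Testing Closeness of Multivariate Distributions Beyond Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closeness testing of two distributions on $\R^d$ under the $\Ak$ distance, the largest discrepancy between them on $k$ disjoint sets from a given family of shapes. For axis-aligned rectangles, Diakonikolas, Kane and Liu showed that about $k^{6/7}$ samples are necessary and sufficient, polynomially fewer than learning requires. They proposed the study of balls, simplices and other convex sets.

We classify all families of convex bodies that are closed under rigid motions, in every fixed dimension $d\ge2$. If the family has infinite VC dimension, testing is impossible. If it has finite VC dimension and contains arbitrarily thin bodies, \emph{testing is as hard as learning}: the sample complexity is $\tilde\Theta(k/\eps^2)$. If it has finite VC dimension and bounded aspect ratio, $O(k^{1-c}/\eps^2)$ samples suffice for some $c>0$.

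In the last case we find the exact rate for smooth algebraic shapes. If the shapes have $s$ parameters, the sample complexity is $\Theta\big(k^{(2s+2)/(2s+3)}/\eps^{(2s+4)/(2s+3)}\big)$ whenever this is at most $k$. For disks in the plane the exponent of $k$ is $8/9$.

The same division holds in total variation distance. Piecewise polynomial densities on two unknown shape-regular meshes can be tested for closeness with $O(k^{1-c}/\eps^2)$ samples, whereas testing uniformity of a density that is constant on $k$ arbitrary triangles takes $\tilde\Theta(k/\eps^2)$.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation}
In closeness testing we receive samples from two unknown distributions $\p,\q$ and must decide whether they are equal or far apart. On a domain of size $n$, and for constant total variation distance, this takes $\Theta(n^{2/3})$ samples \cite{BFR00,CDVV14}, while learning the distributions takes $\Theta(n)$. Such gaps between testing and learning are a main reason to study testing as a problem of its own. On a continuous domain no finite sample suffices, so one must restrict either the distributions or the sets on which they are compared.

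On the line, one problem covers both restrictions. Diakonikolas, Kane and Nikishkin \cite{DKN15a,DKN15b,DKN17} compare $\p$ and $\q$ on the best $k$ disjoint intervals. At constant accuracy, $\Theta(\sqrt k)$ samples are needed if $\q$ is known, and $\Theta(k^{4/5})$ if it is not. Their testers also work in total variation distance for every class of densities whose differences are captured by few intervals.

This program has been carried to $\R^d$ for axis-aligned rectangles. Diakonikolas, Kane and Peebles \cite{DKP19} test identity of histograms on $k$ rectangles with $\tilde O(\sqrt k/\eps^2)$ samples. Diakonikolas, Kane and Liu \cite{DKL24} proved that closeness testing on $k$ rectangles has sample complexity $\tilde\Theta(k^{6/7})$ at constant accuracy, in every fixed dimension $d\ge2$.

\paragraph{Testing Closeness with General Shapes}
Rectangles depend on a choice of coordinates, and they do not describe densities on a mesh or the cells of an oblique decision tree. The paper \cite{DKL24} ends by proposing unit balls, simplices and other convex sets in their place. It asks whether the resulting distances lead to optimal testers for further structured families.

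\begin{definition}[$\Ak$ distance of a family]
For a family $\F$ of subsets of $\R^d$, let
\[
\|\p-\q\|_{\Ak(\F)}=\sup\sum_i|\p(F_i)-\q(F_i)|,
\]
where the supremum is over collections of at most $k$ pairwise disjoint sets $F_i\in\F$. We write $m_\F(k,\eps)$ for the least number of samples from each of two arbitrary distributions that suffices to distinguish $\p=\q$ from $\|\p-\q\|_{\Ak(\F)}>\eps$ with probability at least $2/3$.
\end{definition}

If $\F$ has finite VC dimension, both distributions can be learned in this distance from $O(k\log k/\eps^2)$ samples. For general classes of test sets, Bun, Desai and Ferreira Pinto \cite{BDF26} recently bounded the cost of identity testing in terms of Rademacher complexity. Their upper and lower bounds are a square apart, which here leaves the range from $\sqrt k$ to $k$ open. For balls and simplices in dimension $d\ge 2$, we know of no earlier tester with $o(k)$ samples and of no obstruction to one. We therefore ask:
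\begin{center}
\emph{For which shapes is testing easier than learning, and by how much?}
\end{center}

\subsection{Our Results}

A \emph{convex body} is a compact convex set with nonempty interior. Its \emph{aspect ratio} is its diameter divided by its inradius. A family of convex bodies is \emph{fat} if its aspect ratios are bounded. Throughout, $d$ and $\F$ are fixed, and constants may depend on them.

\begin{theorem}[Main Result]\label{thm:main}
Let $d\ge2$, and let $\F$ be a nonempty family of convex bodies in $\R^d$ that is closed under rigid motions. There are $k_0$ and $\eps_0>0$ such that the following hold for all $k\ge k_0$ and $\eps\le\eps_0$.
\begin{enumerate}[label=(\roman*)]
\item If $\F$ has infinite VC dimension, then $m_\F(k,\eps)=\infty$.
\item If $\F$ has finite VC dimension and is not fat, then
\[
\Omega\Big(\frac{k}{\eps^2\log k}\Big)\le m_\F(k,\eps)\le O\Big(\frac{k\log k}{\eps^2}\Big).
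\]
The lower bound holds even if $\q$ is a known uniform distribution on a box.
\item If $\F$ has finite VC dimension and is fat, then $m_\F(k,\eps)=O(k^{1-c}/\eps^2)$ for some $c=c(\F)>0$.
\end{enumerate}
\end{theorem}

In case (iii) the exponent is governed by the number of parameters of a shape.

\begin{definition}[Parameters of a family]\label{def:param}
Let $s\ge1$. A family $\{F_w\}_{w\in W}$ is \emph{semialgebraic with $s$ parameters} if $W$ is a semialgebraic set of dimension at most $s$ and $\{(x,w):x\in F_w\}$ is semialgebraic.

A family is \emph{$s$-smooth} if it is closed under translations and contains bodies
\[
F_w=\{r\theta:\theta\in S^{d-1},\ 0\le r\le\rho(\theta,w)\}
\]
for all $w$ near $0\in\R^s$, where $\rho$ is positive and real analytic and the $s$ functions $\partial_{w_j}\rho(\cdot,0)$ are linearly independent.
\end{definition}

\begin{theorem}[Exact Rate]\label{thm:rate}
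Let $d\ge2$ and $s\ge1$, and put
\[
\gamma=\frac1{2s+3},\qquad m_*=\frac{k^{1-\gamma}}{\eps^{1+\gamma}}=\frac{k^{(2s+2)/(2s+3)}}{\eps^{(2s+4)/(2s+3)}}.
\]
Let $\F$ be a family of convex bodies in $\R^d$.
\begin{enumerate}[label=(\alph*)]
\item If $\F$ is fat and semialgebraic with $s$ parameters, then $m_\F(k,\eps)=O(k^{1-\gamma}/\eps^2)$ for all $k\ge1$ and $\eps\le1$. Moreover, $m_\F(k,\eps)=O(m_*)$ whenever $m_*\le k$.
\item If $\F$ is $s$-smooth, then $m_\F(k,\eps)=\Omega(m_*)$ whenever $m_*\le k$, $\eps\le1/12$ and $k$ is sufficiently large.
\end{enumerate}
\end{theorem}

The condition $m_*\le k$ says that $\eps\ge k^{-1/(2s+4)}$. For smaller $\eps$, part (b) and monotonicity give a lower bound of $\Omega(k)$. So for a family satisfying both hypotheses, we know the sample complexity up to constants whenever it is sublinear in $k$. The table gives examples, for small constant $\eps$.

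\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
Shapes & $s$ & in $\R^d$ & in $\R^2$\\\hline
Axis-aligned rectangles \cite{DKL24} & & $\tilde\Theta(k^{6/7})$ & $\tilde\Theta(k^{6/7})$\\\hline
Unit balls & $d$ & $\Theta(k^{1-1/(2d+3)})$ & $\Theta(k^{6/7})$\\
Balls & $d+1$ & $\Theta(k^{1-1/(2d+5)})$ & $\Theta(k^{8/9})$\\
Ellipsoids of axis ratio at most $2$ & $d(d+3)/2$ & $\Theta(k^{1-1/(d^2+3d+3)})$ & $\Theta(k^{12/13})$\\
Simplices, rotated rectangles, ellipsoids & & $\tilde\Theta(k)$ & $\tilde\Theta(k)$
\end{tabular}
\end{center}

Both sides of the classification have consequences in total variation distance.

\begin{corollary}\label{cor:tv}
\begin{enumerate}[label=(\alph*)]
\item Fix $d$, a degree $r$ and an aspect ratio $\alpha$. Suppose that each of $\p,\q$ has a density that is piecewise polynomial of degree at most $r$ on a partition of $[0,1]^d$ into at most $k$ simplices of aspect ratio at most $\alpha$. The two partitions are unknown and may differ. Then $O(k^{1-c}/\eps^2)$ samples suffice to distinguish $\p=\q$ from $\dtv(\p,\q)>\eps$, where $c=c(d,r)>0$.
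\item Suppose that $\p$ has a density that is constant on each cell of an unknown partition of $[0,1]^2$ into at most $k$ triangles. For $k\ge26$ and $\eps\le1/5$, testing whether $\p$ is uniform or $\eps$-far from uniform in total variation distance requires $\Omega(k/(\eps^2\log k))$ samples. The same holds if the cells are the leaves of an oblique decision tree.
\end{enumerate}
\end{corollary}

\paragraph{Discussion}
Corollary~\ref{cor:tv}(b) should be compared with the $\tilde O(\sqrt k/\eps^2)$ bound of \cite{DKP19}. Allowing the cell boundaries to tilt removes the whole polynomial advantage of testing over learning, already in the plane and for a known uniform $\q$. In particular, simplices cannot play the role in $\R^d$ that intervals play on the line.

For rectangles, the exponent stops growing at $d=2$ \cite{DKL24}. For balls it increases with every dimension and tends to $1$. Setting $s=1$ in our formula gives the univariate exponent $4/5$.

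The factor $\eps^{-2}$ in our general upper bounds cannot be improved, even for $k=1$. These upper bounds do not use closure under rigid motions. For semialgebraic families the testers run in polynomial time, in the real-number model with the ordering of Section~\ref{sec:tester} as a primitive.

\subsection{Overview of Techniques}

In this overview $\eps$ is constant, and the distance is witnessed by $k$ sets, each with mass and discrepancy about $1/k$. We draw $m\ll k$ samples, so most witnesses receive none.

\paragraph{Closeness Tester}
As in \cite{DKL24}, we let sample points define the sets on which $\p$ and $\q$ are compared. A shape with $s$ parameters should be determined by $s$ points near its boundary, and we prove a version of this for arbitrary distributions. Thus about $k(m/k)^s$ witnesses are well approximated by sets defined by sample points. The difficulty is that there are $m^s$ candidate sets and they overlap heavily. For rectangles this is handled with a product grid, which has no analogue here.

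Fatness provides a substitute. We order $\R^d$ along a space-filling curve and cut the curve at $m$ sample points, obtaining \emph{windows} of mass about $1/m$. A single body may meet many windows, but $k$ disjoint fat bodies break into only $O(k)$ pieces in total. Each window contains $O(1)$ further samples, so we need only one candidate per window. The candidates are then disjoint, and their squared discrepancies sum to about $k(m/k)^s/k^2$. The $\ell_2$ statistic of \cite{CDVV14} detects a sum of order $m^{-3/2}$. Equating the two gives $m=k^{(2s+2)/(2s+3)}$.

\paragraph{Sample Complexity Lower Bounds}
For thin shapes we perturb the uniform distribution on disjoint strips that cross a rectangle from left to right. Each strip has the profile of a Haar function. The key observation is that all such strips with integer endpoints are \emph{exactly orthogonal}, even when they cross. Disjoint strips correspond to increasing sequences of endpoints. So the testing problem becomes the detection of an unknown increasing path in a noisy planar array. Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ08} showed that such paths can be hidden even at inverse logarithmic signal strength, using the unpredictable paths of \cite{BPP98,HM98}. We give a short proof of the variant we need.

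For smooth shapes we place the mass very close to the boundary of a randomly perturbed body. Any $s$ points are explained by the perturbation. One more point reveals only a distance to the boundary, and we hide this with a random scale. Thus information about $\p-\q$ comes only from bodies that receive $s+2$ points. There are about $k(m/k)^{s+2}$ of these, and $m$ heavy decoys create noise $\sqrt m$. This gives the same exponent. The decoys and the random scale follow \cite{DKN15b,DKN17,DKL24}.

\subsection{Basic Notation}
We write $\Poi(m)$ for the Poisson distribution and $A\triangle B$ for symmetric difference. The notation $\tilde O,\tilde\Theta$ hides logarithmic factors. A \emph{trace} of a class on a finite set is the intersection of that set with a member of the class. For general classes of finite VC dimension, we make the customary assumption that the selections and suprema we use are measurable. This is not an issue for semialgebraic classes. An algorithm that draws a Poisson number of samples is stopped if that number exceeds a large constant times its mean.

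\subsection{Organization}
Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:open} lists what remains open.

\section{Closeness Testing Algorithm}\label{sec:upper}

Section~\ref{sec:tester} presents the main tester, and Section~\ref{sec:small} treats very small $\eps$. Section~\ref{sec:index} proves the approximation result that both rely on. Section~\ref{sec:app} gives the application to meshes.

\subsection{The Tester and its Analysis}\label{sec:tester}

\paragraph{Ordering the Domain}
A \emph{dyadic cube} is a set $2^j(a+[0,1)^d)$ with $j\in\Z$ and $a\in\Z^d$. Fix an order on the $2^d$ children of a dyadic cube, and an order on the $2^d$ half-open orthants. Compare two points in different orthants by their orthants. Compare two points in the same orthant by the children to which they belong in the smallest dyadic cube containing both. This is the \emph{Z-order}. From now on, an \emph{interval} is an interval of this order. Every dyadic cube is an interval.

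The next lemma is a variant of a standard quadtree argument; see \cite{dB00}.

\begin{lemma}\label{lem:zorder}
Let $F_1,\dots,F_k$ be convex bodies with disjoint interiors and aspect ratios at most $\alpha$. Then $\R^d$ can be partitioned into at most $2^{d+1}k+1$ intervals, each meeting at most $\Lambda=\Lambda(d,\alpha)$ of the bodies.
\end{lemma}
\begin{proof}
Let $\ell_i$ be the power of two in $(\diam F_i,2\diam F_i]$. Mark the at most $2^d$ dyadic cubes of side $\ell_i$ that meet $F_i$, and cut the order at both ends of every marked cube. Each resulting interval $I$ is contained in, or disjoint from, each marked cube.

Suppose that $I$ meets some body. Let $Q$ be a smallest marked cube containing $I$, and let $\ell$ be its side. If $x\in I\cap F_i$, then the marked cube of side $\ell_i$ that contains $x$ also contains $I$. Hence $\diam F_i\ge\ell/2$. Shrink $F_i$ about $x$ until its diameter is $\ell/2$. By convexity the result lies in $F_i$. It contains a ball of radius $\ell/(2\alpha)$ within distance $\ell/2$ of $Q$. These balls have disjoint interiors and lie in a cube of side $2\ell$, so their number is bounded in terms of $d$ and $\alpha$.
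\end{proof}

\paragraph{Approximation from Random Points}
To break ties we attach to every sample $x$ an independent uniform \emph{tag} $g\in(0,1)$. Let $\Omega=\R^d\times(0,1)$, and identify a set $H\subseteq\R^d$ with $H\times(0,1)$. Call a distribution on $\Omega$ \emph{tagged} if the conditional law of $g$ given $x$ has no atoms.

\begin{definition}[Index]\label{def:index}
A class $\cH$ of subsets of $\R^d$ has \emph{index $s$}, where $s\ge1$, if the following hold for some constant $L$.
\begin{enumerate}[label=(\alph*)]
\item $\cH$ has at most $Ln^s$ traces on any $n\ge1$ points.
\item There is a rule that assigns a list of $L$ subsets of $\Omega$ to every $s$-tuple of points of $\Omega$, with this property. For every tagged distribution $\pi$, every $H\in\cH$ and every $\delta\in(0,1]$, with probability at least $\delta^s/L$ the list of $s$ independent samples from $\pi$ contains a set $h$ with $\pi(h\triangle H)\le\delta$.
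\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:index}
A semialgebraic class with $s$ parameters has index $s$. Every class of finite VC dimension has some finite index.
\end{proposition}

We prove this in Section~\ref{sec:index}. The upper bounds of Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:rate}(a) follow from Lemma~\ref{lem:zorder}, Proposition~\ref{prop:index} and the next theorem, applied with $2^{d+1}k+1$ in place of $k$.

\begin{theorem}\label{thm:tester}
Fix a class $\cH$ of index $s$ and a constant $\Lambda\ge1$. Call $\p,\q$ \emph{$(k,\eps)$-separated} if there are disjoint sets $H_i\in\cH$ with $\sum_i|\p(H_i)-\q(H_i)|\ge\eps$, and a partition of $\R^d$ into at most $k$ intervals, each meeting at most $\Lambda$ of the $H_i$.

One can distinguish $\p=\q$ from a $(k,\eps)$-separated pair, with probability at least $2/3$, using $O(k^{1-\gamma}/\eps^2)$ samples. If $m_*\le k$, then $O(m_*)$ samples suffice.
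\end{theorem}

A separated pair remains separated when $k$ is increased, so we may assume that $k$ is larger than any given constant. We set
\[
\delta=k^{-1/(2s+2)}
\]
and treat $\eps\ge\delta$ in this subsection. This includes the range $m_*\le k$.

\paragraph{Windows and Pieces}
Regard $\p,\q$ as distributions on $\Omega$, and put $D=(\p+\q)/2$ and $\mu=(\p-\q)/2$. Then $|\mu(A)|\le D(A)$ for every $A$. Order $\Omega$ by the Z-order, breaking ties by the tag. The quantile of a sample from $D$ is then uniform on $[0,1]$.

Take $M\le k$ samples from $D$. They cut $\Omega$ into $M+1$ intervals, the \emph{windows}. The masses of the windows are the spacings of $M$ uniform points in $[0,1]$. In particular $\E\sum_JD(J)^2=2/(M+2)$, and for large $M$, with probability at least $0.99$,
\begin{equation}\label{eq:windows}
\sum_JD(J)^2\le B^2\quad\text{for }B=\frac{20}{\sqrt M},\qquad\text{and}\qquad\max_JD(J)\le\frac{10\ln M}{M}.
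\end{equation}
The distribution $D$ conditioned on a window is tagged.

For a separated pair, a \emph{piece} is a nonempty set $P=J\cap H_i$, where $J$ is a window. The windows and the $k$ intervals have a common refinement with at most $k+M$ parts. Therefore
\begin{equation}\label{eq:pieces}
\#\{\text{pieces}\}\le2\Lambda k,\qquad\text{and}\qquad\sum_Pa_P\ge\eps/2\quad\text{for }a_P=|\mu(P)|.
\end{equation}

We use the following form of the $\ell_2$ test of \cite{CDVV14}.

\begin{lemma}\label{lem:l2}
Suppose that \eqref{eq:windows} holds and that we are given at most $N$ subsets of each window. Let $S=\sum_C\mu(C)^2$, summed over the given sets. There is a test using $\Poi(m/2)$ samples from each of $\p,\q$ that accepts if $\p=\q$ and rejects if $mS\ge1000NB$, each with probability at least $0.99$.
\end{lemma}
\begin{proof}
Let $X_C,Y_C$ count the samples from $\p,\q$ in $C$, and let $Z_C=(X_C-Y_C)^2-X_C-Y_C$. The moments of the Poisson distribution give
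\[
\E Z_C=m^2\mu(C)^2,\qquad\Var Z_C=2m^2D(C)^2+4m^3D(C)\mu(C)^2.
\]
Split the sets into $N$ groups, each with at most one set per window. Within a group the $Z_C$ are independent. If group $r$ contributes $S_r$ to $S$, its sum has variance at most $2m^2B^2+4m^3BS_r$. Hence $Z=\sum_CZ_C$ has mean $m^2S$ and standard deviation at most $\sqrt2\,NmB+2\sqrt{Nm^3BS}$.

Reject if $Z>20NmB$. If $\p=\q$, Chebyshev's inequality bounds the error by $2/400$. If $mS\ge1000NB$, the threshold is at most $0.02\,\E Z$ and the standard deviation is at most $0.07\,\E Z$, so the error is below $0.01$.
\end{proof}

\begin{algorithm}[H]
\caption{Closeness tester for $\eps\ge\delta$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $M=\min(k,\lceil m_*\rceil)$ and $S_*=c\,\eps^{s+2}M^s/k^{s+1}$, for a small constant $c>0$.
\State Draw $M$ samples from $D$ and form the windows.
\State Draw $\Poi(M)$ further samples from $D$. If a window $J$ receives at least $s$ of them, let $h_J$ be a uniformly random member of the list of the first $s$. Otherwise let $h_J=\emptyset$.
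\State Run the test of Lemma~\ref{lem:l2} on the sets $J\cap h_J$, with $N=1$ and $m=1000B/S_*$.
\end{algorithmic}
\end{algorithm}

Note that $M\ge k^{4/5}$ is large. Also, $m_*^{s+3/2}=k^{s+1}/\eps^{s+2}$. So if $m_*\le k$, then $S_*\ge cM^{-3/2}$. If $m_*>k$, then $M=k$ and $S_*\ge c\delta^{s+2}/k\ge cM^{-7/4}$. In both cases
\begin{equation}\label{eq:Sstar}
S_*\ge cM^{-7/4}.
\end{equation}

\begin{lemma}\label{lem:signal}
If $\p,\q$ are $(k,\eps)$-separated and $\eps\ge\delta$, then with probability at least $0.95$ the bounds \eqref{eq:windows} hold and $S=\sum_J\mu(J\cap h_J)^2\ge S_*$.
\end{lemma}
\begin{proof}
For a piece $P$ in the window $J$, let $b_P=D(J)+1/M$. The partition in the definition of separation has fewer than $k$ cuts. A window that contains $t$ of them has at most $\Lambda(1+t)$ pieces. Each cut lies at a fixed quantile, so the window around it has expected mass at most $2/M$. Thus
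\[
\E\sum_Pb_P\le\Lambda(3+3k/M)\le6\Lambda k/M.
\]
With probability at least $0.98$, the windows satisfy \eqref{eq:windows} and $\sum_Pb_P\le600\Lambda k/M$. Fix such windows.

Let $P$ be a piece in $J$ with $a_P>0$. Let $E_P$ be the event that $J$ receives at least $s$ samples and $D(P\triangle(J\cap h_J))\le a_P/3$. The first condition has probability $\Omega(\min(1,MD(J))^s)$, which is $\Omega((D(J)/b_P)^s)$. Given the first condition, the second has probability $\Omega((a_P/D(J))^s)$, by Definition~\ref{def:index}(b) for $D$ conditioned on $J$. Hence $\Pr[E_P]=\Omega((a_P/b_P)^s)$. On $E_P$ we have $|\mu(J\cap h_J)|\ge2a_P/3$.

For distinct pieces $P,P'$ in the same window, these events are disjoint. Indeed, together they would imply $D(P\triangle P')\le(a_P+a_{P'})/3$, whereas $D(P\triangle P')=D(P)+D(P')\ge a_P+a_{P'}$. It follows that
\[
\E S\ge\Omega(1)\sum_P\frac{a_P^{s+2}}{b_P^s}
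\ge\Omega(1)\,\frac{(\sum_Pa_P)^{s+2}}{\#\{\text{pieces}\}\cdot(\sum_Pb_P)^s}
\ge\Omega(1)\,\frac{\eps^{s+2}M^s}{k^{s+1}}.
\]
The second step is H\"older's inequality and the third uses \eqref{eq:pieces}. For small $c$ we get $\E S\ge2S_*$.

The terms of $S$ are independent, and the term of $J$ lies in $[0,D(J)^2]$. So $\Var S\le\max_JD(J)^2\cdot\E S$. By Chebyshev's inequality, \eqref{eq:windows} and \eqref{eq:Sstar}, we have $\Pr[S<S_*]=O(M^{-1/4}\log^2M)$, which is at most $0.01$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tester} for $\eps\ge\delta$]
Algorithm~\ref{alg:main} is correct by Lemmas~\ref{lem:l2} and~\ref{lem:signal}. It uses $O(M+1/(S_*\sqrt M))$ samples. If $m_*\le k$, this is $O(m_*)$. Otherwise it is $O(m_*+\sqrt k/\eps^{s+2})$, and
\[
\sqrt k/\eps^{s+2}\le\sqrt k\,\delta^{-s}/\eps^2=k^{(2s+1)/(2s+2)}/\eps^2\le k^{1-\gamma}/\eps^2 .
\]
Since also $m_*\le k^{1-\gamma}/\eps^2$, the claimed bounds follow.
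\end{proof}

\subsection{The Case of Small $\eps$}\label{sec:small}

When $\eps<\delta$, we approximate the pieces only coarsely. We then check separately that no set of small mass, such as an approximation error, has noticeable discrepancy. We use relative approximations.

\begin{fact}[\cite{LLS01,HS11}]\label{fact:rel}
Fix a class $\cE$ of finite VC dimension, and let $0<\nu,\beta\le1/2$. With probability at least $0.99$, the empirical distribution $\hat\pi$ of $O(\log(1/\nu)/(\beta^2\nu))$ samples from a distribution $\pi$ satisfies $|\hat\pi(E)-\pi(E)|\le\beta\max(\pi(E),\nu)$ for all $E\in\cE$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:tester} for $\eps<\delta$]
Let $\cE$ consist of the sets $I\cap(H\setminus H')$, where $I$ is an interval of $\Omega$ and $H,H'\in\cH\cup\{\emptyset,\R^d\}$. It has finite VC dimension. Put
\[
\nu=\delta/k,\qquad\tau=\eps/(16\Lambda k).
\]
We run two tests and reject if either rejects.

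\emph{The fine test.} Apply Fact~\ref{fact:rel} to $\p$ and to $\q$ with $\beta=\tau/(16\nu)\le1/2$. This takes $O(\delta k\log k/\eps^2)$ samples. Reject if some $E\in\cE$ has $\hat\p(E)+\hat\q(E)\le4\nu$ and $|\hat\p(E)-\hat\q(E)|>\tau$.

Assume that both approximations hold. If $\p=\q$, the first condition forces $\p(E)\le8\nu$. Then $|\hat\p(E)-\hat\q(E)|\le16\beta\nu=\tau$, and the test accepts. If some $E\in\cE$ has $D(E)\le\nu$ and $|\mu(E)|>\tau$, both estimates for $E$ have error at most $2\beta\nu=\tau/8$, and the test rejects. For a separated pair we may therefore assume that
\begin{equation}\label{eq:fine}
E\in\cE\text{ and }D(E)\le\nu\quad\Longrightarrow\quad|\mu(E)|\le\tau .
\end{equation}

\emph{The coarse test.} Form windows with $M=k$. Draw $O(k\log k/\delta)$ further samples from $D$, enough for Fact~\ref{fact:rel} with parameters $\nu$ and $\beta=1/4$. In each window $J$, choose one representative $h\in\cH$ for every trace of $\cH$ on the samples in $J$.

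Assume that \eqref{eq:windows} and this approximation hold. Then every window contains $O(\log^2k/\delta)$ of these samples, so it has at most $N=O((\log^2k/\delta)^s)$ representatives. Also, a set in $\cE$ that contains no sample has mass at most $\nu/4$. So if $h$ represents $H$ in $J$, then $J\cap(H\setminus h)$ and $J\cap(h\setminus H)$ each have mass at most $\nu/4$.

Consider a separated pair. A piece of mass at most $\nu$ has $a_P\le\tau$, by \eqref{eq:fine}. A piece $P=J\cap H_i$ of larger mass has a representative $h$ with $|\mu(J\cap h)|\ge a_P-2\tau$, again by \eqref{eq:fine}. Two such pieces in one window have different representatives, since their symmetric difference has mass more than $2\nu$. By \eqref{eq:pieces}, at most $2\Lambda k$ distinct pairs $(J,h)$ thus satisfy
\[
\sum|\mu(J\cap h)|\ge\eps/2-2\tau\cdot2\Lambda k=\eps/4 .
\]
By the Cauchy--Schwarz inequality, $\sum_{J,h}\mu(J\cap h)^2\ge\eps^2/(32\Lambda k)$. The coarse test applies Lemma~\ref{lem:l2} to all the sets $J\cap h$, and it detects this with $O(N\sqrt k/\eps^2)$ samples.

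The total error probability is at most $0.05$. Since $\eps<\delta$, we have $k/\delta\le\delta k/\eps^2$. Finally, $\delta k=\sqrt k\,\delta^{-s}=k^{(2s+1)/(2s+2)}$. So the total number of samples is
\[
O\big(k^{(2s+1)/(2s+2)}\log^{2s}k/\eps^2\big)=O(k^{1-\gamma}/\eps^2).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:index}}\label{sec:index}

\paragraph{Semialgebraic Classes}
Let $\cH=\{H_w\}_{w\in W}$ with $\dim W\le s$. Write the condition $x\in H_w$ as a Boolean combination of finitely many polynomial inequalities $f_a(x,w)\le0$.

Property (a) of Definition~\ref{def:index} is the theorem of \cite{BPR96}, applied to the Zariski closure of $W$. It says that $O(n)$ polynomials of bounded degree have $O(n^s)$ sign patterns on a fixed real variety of dimension at most $s$.

For property (b), we move the parameter until the boundary of the set has swept a mass $\delta$, stop at a random swept point, and repeat. This is in the spirit of Clarkson and Shor \cite{CS89}. A perturbation, as is usual in real algebraic geometry, removes degeneracies. We need one standard consequence of cylindrical decomposition \cite[Chapter 5]{BPR06}. For a semialgebraic family of sets $W_y$, there are finitely many partial semialgebraic functions $y\mapsto w\in W_y$ whose values meet every path component of every $W_y$. We call these values the \emph{selected points} of $W_y$.

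Fix $\eta>0$. Define $H^\eta_w\subseteq\Omega$ by replacing each inequality $f_a(x,w)\le0$ with $f_a(x,w)\le\eta g$. Given points $z_i=(x_i,g_i)$ and indices $a_1,\dots,a_j$, where $0\le j\le s$, let
\[
W_j=\{w\in W:\ f_{a_i}(x_i,w)=\eta g_i\text{ for all }i\le j\}.
\]
These sets form semialgebraic families in $(z_1,\dots,z_j,\eta)$. The \emph{$\eta$-list} of $(z_1,\dots,z_s)$ consists of the sets $H^\eta_w$, for all $j$, all $a_1,\dots,a_j$ and all selected points $w$ of $W_j$. An undefined entry is taken to be $\emptyset$. The length of the list is a constant.

Fix a tagged distribution $\pi$, a target $w_0\in W$ and $\delta\in(0,1]$. Write $\Delta(w,w')=\pi(H^\eta_w\triangle H^\eta_{w'})$. We prove the following by downward induction on $j$.

\begin{quote}
Suppose that $z_1,\dots,z_j$ and $a_1,\dots,a_j$ are such that $\dim W_j\le s-j$ and some $w_j\in W_j$ has $\Delta(w_j,w_0)\le j\delta$. Then, with probability at least $\delta^{s-j}$ over $z_{j+1},\dots,z_s\sim\pi$, the $\eta$-list contains a set $H_w^\eta$ with $\Delta(w,w_0)\le s\delta$.
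\end{quote}

If $j=s$, then $W_s$ is finite, so $w_s$ is itself selected. Let $j<s$. Join $w_j$ to a selected point by a path $w(t)$, $0\le t\le1$, in $W_j$. For $z=(x,g)$, let $T(z)$ be the first time at which $f_a(x,w(t))=\eta g$ for some $a$, or $\infty$ if there is none. Whether $z\in H^\eta_{w(t)}$ does not change before time $T(z)$. Since $\pi$ is tagged, $T$ has no atoms in $[0,1]$.

If $\pi(T<\infty)\le\delta$, then $\Delta(w(1),w_0)\le(j+1)\delta$ and we are done. Otherwise choose $t_*$ with $\pi(T\le t_*)=\delta$. With probability $\delta$ we have $T(z_{j+1})\le t_*$. In that case put $w_{j+1}=w(T(z_{j+1}))$, and let $a_{j+1}$ be an index for which equality holds at that time. Then $w_{j+1}\in W_{j+1}$ and $\Delta(w_{j+1},w_j)\le\delta$. For fixed $x$ and $a$, only finitely many level sets of $f_a(x,\cdot)$ on $W_j$ can have dimension $s-j$. As $\pi$ is tagged, $\dim W_{j+1}\le s-j-1$ almost surely. The induction hypothesis now completes the step.

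For $j=0$, the claim says that the $\eta$-list contains a set within $s\delta$ of $H^\eta_{w_0}$ with probability at least $\delta^s$. It remains to let $\eta\to0$. Fix $z_1,\dots,z_s$, a point $z$ and a position in the list. The values of $\eta$ for which $z$ belongs to that entry form a semialgebraic subset of $\R$. So membership is constant for all small $\eta$, and every entry has a pointwise limit. These limits form the final list, which depends on neither $\pi$ nor $w_0$.

The sets $H^\eta_{w_0}$ converge pointwise to $H_{w_0}$. By dominated convergence, for every tuple the distance from $H^\eta_{w_0}$ to the $\eta$-list converges to the distance from $H_{w_0}$ to the final list. By Fatou's lemma, the latter is at most $s\delta$ with probability at least $\delta^s$. Replacing $\delta$ by $\delta/s$ gives (b).

\paragraph{Classes of Finite VC Dimension}
Moran and Yehudayoff \cite{MY16} proved that every class of VC dimension $v$ has a sample compression scheme of some size $r=r(v)$. That is, from any finite sample labeled by a member of the class, one can keep at most $r$ labeled points and $r$ extra bits, from which a fixed rule reconstructs a set that labels the whole sample correctly. Let the list of an $r$-tuple contain the reconstructions from all of its subsets, with all labels and all extra bits. Its length is at most a constant $L_0$.

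We argue as in \cite{LW86}. Let $\kappa$ be the probability that the list of $r$ samples from $\pi$ contains a set within $\delta$ of $H$. Draw $n\ge r$ samples and label them by $H$. Some $r$ of them have a list with a member that agrees with $H$ on all $n$. A union bound gives
\[
1\le n^r\kappa+n^rL_0(1-\delta)^{n-r}.
\]
For $n=\lceil C\delta^{-1}\log(2/\delta)\rceil$ with $C$ large, the last term is at most $1/2$. Thus $\kappa\ge n^{-r}/2=\Omega(\delta^{r+1})$. Together with Sauer's lemma, this shows that the class has index $\max(r+1,v)$. \qed

\subsection{Application: Piecewise Polynomial Densities on Meshes}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:tv}(a)]
Let $\cH$ consist of the sets $A\cap A'\cap\{f>0\}$, where $A,A'$ are open simplices and $f$ is a polynomial of degree at most $r$. This class is semialgebraic, with a number of parameters that depends only on $d$ and $r$.

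For each open cell $A$ of $\p$ and each open cell $A'$ of $\q$, take the part of $A\cap A'$ on which the density of $\p$ exceeds that of $\q$. These sets are disjoint members of $\cH$, and their discrepancies sum to $\dtv(\p,\q)$. Apply Lemma~\ref{lem:zorder} to both partitions and overlay the results. This gives $O(k)$ intervals, each meeting at most $\Lambda^2$ of the sets. Now apply Theorem~\ref{thm:tester}.
\end{proof}

\section{Sample Complexity Lower Bounds}\label{sec:lower}

We first treat thin shapes, completing the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:tv}. We then prove Theorem~\ref{thm:rate}(b).

\subsection{Thin Shapes}\label{sec:thin}

\paragraph{Orthogonal Strips}
Let $\phi=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$. For integers $u,v$, define a function on $[0,1]\times\R$ by
\[
\phi_{u,v}(x,y)=\phi\big(y-(1-x)u-xv\big).
\]
It is supported on a strip of height $1$, whose lower edge joins $(0,u)$ to $(1,v)$. It equals $1$ on the lower half of the strip and $-1$ on the upper half.

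\begin{lemma}\label{lem:orth}
The functions $\phi_{u,v}$, for $u,v\in\Z$, are orthonormal in $L^2([0,1]\times\R)$.
\end{lemma}
\begin{proof}
Let $\Phi(t)=\int\phi(y)\phi(y+t)\,dy$. This function is even, vanishes for $|t|\ge1$, and has integral $(\int\phi)^2=0$. So its integral between any two integers is zero. With $a=u-u'$ and $b=v-v'$,
\[
\langle\phi_{u,v},\phi_{u',v'}\rangle=\int_0^1\Phi\big((1-x)a+xb\big)\,dx .
\]
If $a\ne b$, this equals $(b-a)^{-1}\int_a^b\Phi=0$. If $a=b$, it equals $\Phi(a)$, which is $1$ for $a=0$ and $0$ otherwise.
\end{proof}

\paragraph{Unpredictable Sequences}
We need a random increasing sequence such that two independent copies rarely agree. As in \cite{HM98,ACHZ08}, we spread a small amount of randomness over all dyadic scales.

\begin{lemma}\label{lem:path}
Let $h\ge1$ and $n=2^h$. There is a random strictly increasing sequence $V=(V_0,\dots,V_{n-1})$ in $\{0,\dots,2n-1\}$ such that, for an independent copy $\tilde V$ and all $0\le\vartheta\le1/(2h^2)$,
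\[
\E\,(1+\vartheta)^{\#\{i:V_i=\tilde V_i\}}\le1+2h\vartheta .
\]
\end{lemma}
\begin{proof}
Put $g_j=\lceil2^j/h\rceil$, $N_0=1$ and $N_j=2N_{j-1}+g_j-1$. By induction, $N_j\le2^j(1+j/h)$. We define a random increasing sequence of level $j$, with $2^j$ entries in $\{0,\dots,N_j-1\}$. Level $0$ is the sequence $(0)$. For level $j$, take two independent sequences of level $j-1$, add $N_{j-1}$ to the second, and concatenate them. Then add to all entries a single uniform shift $\xi\in\{0,\dots,g_j-1\}$. Let $V$ have level $h$.

For two independent sequences $U,\tilde U$ of level $j$ and $t\in\Z$, let
\[
z_j(t)=\E\,(1+\vartheta)^{\#\{i:U_i-\tilde U_i=t\}}-1\ \ge0 .
\]
Then $z_0=\vartheta\mathbf 1_{\{0\}}$. Given the two top shifts $\xi,\tilde\xi$, the two halves contribute independently. Hence
\[
z_j(t)=\E\big[(2z_{j-1}+z_{j-1}^2)(t-\xi+\tilde\xi)\big].
\]
The variable $\xi-\tilde\xi$ takes each value with probability at most $1/g_j$. Therefore
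\[
\|z_j\|_1\le\|z_{j-1}\|_1\big(2+\|z_{j-1}\|_\infty\big),\qquad\|z_j\|_\infty\le\|z_j\|_1/g_j ,
\]
and the second inequality also holds for $j=0$. With $y_j=2^{-j}\|z_j\|_1$, these give $\|z_j\|_\infty\le hy_j$ and $y_j\le y_{j-1}(1+hy_{j-1}/2)$. Since $y_0=\vartheta$, induction gives $y_j\le\vartheta(1+h\vartheta)^j\le2\vartheta$ for all $j\le h$. Thus $z_h(0)\le2h\vartheta$.
\end{proof}

\paragraph{The Hard Instance}
Let $h\ge2$, $n=2^h$ and $0<\beta\le1$. Let $\q$ be uniform on $[0,1]\times[0,2n]$. Draw $V$ from Lemma~\ref{lem:path} and independent uniform signs $\sigma_i$. Let $\p$ have density
\begin{equation}\label{eq:hard}
\frac{1+\beta f}{2n},\qquad f=\sum_{i=0}^{n-1}\sigma_i\,\phi_{i,V_i}.
\end{equation}
Both endpoint sequences are strictly increasing, so the $n$ strips are disjoint. They lie in the rectangle and cover half of it. Thus $\p$ is a distribution and $\dtv(\p,\q)=\beta/4$.

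\begin{lemma}\label{lem:thin}
If $m\le n/(h\beta^2)$, then $\dtv(\E[\p^{\otimes m}],\q^{\otimes m})\le1/4$. Hence no test with $m$ samples distinguishes $\q$ from every $\p$ of the form \eqref{eq:hard} with probability $2/3$.
\end{lemma}
\begin{proof}
We use the second moment method \cite{IS03,Pan08}. Let $\tilde f$ be an independent copy of $f$. By Lemma~\ref{lem:orth}, $\langle f,\tilde f\rangle=\sum_{i:V_i=\tilde V_i}\sigma_i\tilde\sigma_i$. Therefore
\[
1+\chi^2\big(\E[\p^{\otimes m}],\q^{\otimes m}\big)=\E\Big(1+\frac{\beta^2\langle f,\tilde f\rangle}{2n}\Big)^m\le\E\Big(\cosh\frac{m\beta^2}{2n}\Big)^{\#\{i:V_i=\tilde V_i\}} .
\]
The argument of $\cosh$ is at most $1/(2h)$, so the base is at most $1+1/(4h^2)$. By Lemma~\ref{lem:path}, $\chi^2\le1/(2h)\le1/4$. Finally, $\dtv\le\frac12\sqrt{\chi^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}(b)]
Take $\beta=5\eps$, let $n$ be the largest power of two with $6n+2\le k$, and rescale the rectangle to the unit square. The edges and midlines of the strips are at most $3n$ non-crossing segments from the left side to the right side. They cut the square into at most $3n+1$ trapezoids or triangles, on each of which $\p$ is constant. These split into at most $k$ triangles. They are also the leaves of an oblique decision tree that performs binary search among the segments. Now apply Lemma~\ref{lem:thin}.
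\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) was proved in Section~\ref{sec:upper}.

For (i), take a set of $n$ points shattered by $\F$. For distributions on this set, the $\Ak(\F)$ distance is at least $\dtv$. Testing therefore needs $\Omega(\sqrt n)$ samples \cite{Pan08}, and $n$ is arbitrary.

For the upper bound in (ii), unions of at most $k$ members of $\F$ form a class of VC dimension $O(k\log k)$ \cite{BEHW89}. So $O(k\log k/\eps^2)$ samples estimate $\p(U)-\q(U)$ to within $\eps/5$ for all such unions $U$ at once \cite{DL01}. If $\|\p-\q\|_{\Ak(\F)}>\eps$, then some union has $|\p(U)-\q(U)|>\eps/2$.

For the lower bound in (ii), we fit a member of $\F$ into each half-strip. Let $n$ be the largest power of two with $2n\le k$, and let $\beta=25d^3\eps$. By John's theorem, after a rigid motion every $F\in\F$ satisfies $E\subseteq F\subseteq dE$ for an axis-parallel ellipsoid $E$ centered at the origin. We may take its longest semi-axis $a$ in the first coordinate and its shortest semi-axis $b$ in the second. Since $\F$ is not fat, we can choose $F$ with $a\ge8nb$. The projection of $F$ to the first two coordinates lies in $[-da,da]\times[-db,db]$, and
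\[
F\supseteq[-a/\sqrt d,a/\sqrt d]\times[-b/\sqrt d,b/\sqrt d]^{d-1}.
\]

Apply the map $(x,y)\mapsto(6da\,x,\,16db\,y)$ to the hard instance. Append $d-2$ independent coordinates, each uniform on $[-b/\sqrt d,b/\sqrt d]$. Then $\q$ is uniform on a box, and Lemma~\ref{lem:thin} still applies.

Each half-strip is now a parallelogram of horizontal extent $6da$ and vertical thickness $8db$. Its slope is at most $2n\cdot16b/(6a)<1$ in absolute value. So its interior contains a concentric $2da\times2db$ rectangle whose long side is parallel to the strip. Rotate $F$ in the first two coordinates and translate it so that its projection lies in this rectangle.

This gives $2n\le k$ disjoint members of $\F$. On each of them $f$ is constant and equal to $\pm1$, and each has $\q$-mass at least
\[
\frac{4ab/d}{6da\cdot16db\cdot2n}=\frac1{24d^3\cdot2n}.
\]
Hence $\|\p-\q\|_{\Ak(\F)}\ge\beta/(24d^3)>\eps$. By Lemma~\ref{lem:thin}, a tester needs more than $n/(h\beta^2)=\Omega(k/(\eps^2\log k))$ samples.
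\end{proof}

\subsection{Smooth Shapes}\label{sec:smooth}

We first check that the three fat families in the table are $s$-smooth with the stated $s$. For the unit ball centered at $w$,
\[
\rho(\theta,w)=\langle\theta,w\rangle+\sqrt{1-|w|^2+\langle\theta,w\rangle^2},
\]
and the derivatives at $w=0$ are $\theta_1,\dots,\theta_d$. For the other two families, take $F_w=\{x:|x|^2-1\le\sum_jw_jf_j(x)\}$, so that $\partial_{w_j}\rho(\theta,0)=f_j(\theta)/2$. For balls, let the $f_j$ be a basis of the affine functions. For ellipsoids, let them be a basis of the polynomials of degree at most two modulo $|x|^2-1$. In both cases they are linearly independent on the sphere. Each of the three families is also semialgebraic with the same number of parameters.

\paragraph{The Gadget}
Let $\F$ be $s$-smooth and let $L$ be large. A gadget has three independent hidden variables:
\begin{itemize}[nosep]
\item a parameter $w$, uniform on $[-1/L,1/L]^s$;
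\item a scale $\lambda$, with $\ln(1/\lambda)$ uniform on $[L,2L]$;
\item a uniform sign $\sigma$.
\end{itemize}
Given these, it produces independent labeled points. To produce one, draw $\theta$ uniformly from $S^{d-1}$ and $\xi$ uniformly from $[-1,1]$, and output the point
\[
\big(\rho(\theta,w)+\lambda\xi\big)\,\theta .
\]
In the YES gadget the label is an independent uniform sign. In the NO gadget it is $\sigma\operatorname{sign}(\xi)$. So in the NO gadget, the body $F_w$ contains the points of one label and none of the other.

\begin{lemma}\label{lem:gadget}
The total variation distance between the laws of $s+1$ labeled points from the two gadgets tends to $0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
In both gadgets, the directions $\theta_1,\dots,\theta_{s+1}$ and the labels are independent and uniform. Condition on them. What remains is the vector of radii
\[
R(w)+\lambda\vec\xi,\qquad\text{where }R(w)=(\rho(\theta_i,w))_{i\le s+1}.
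\]
In either gadget, $\vec\xi$ is independent of $(w,\lambda)$. Its conditional law has a density, does not depend on $L$, and is invariant under $\vec\xi\mapsto-\vec\xi$. In the NO gadget this invariance comes from $\sigma$. We may therefore replace $\lambda$ by $t=\pm\lambda$, with an independent uniform sign.

The determinant of $(\partial_{w_j}\rho(\theta_i,0))_{i,j\le s}$ is analytic on the connected manifold $(S^{d-1})^s$. By linear independence it is not identically zero. So almost surely $R'(0)$ has rank $s$, and $\vec\xi$ lies outside its range. By convexity of $\dtv$ and dominated convergence, it suffices to fix such directions and two such vectors $\vec\xi_0,\vec\xi_1$, and to show that the laws of
\[
\Psi_0(w,t)=R(w)+t\vec\xi_0\qquad\text{and}\qquad\Psi_1(w,t)=R(w)+t\vec\xi_1
\]
have total variation distance tending to $0$.

Both maps are diffeomorphisms near the origin of $\R^{s+1}$. The map $G=\Psi_1^{-1}\circ\Psi_0$ fixes every point $(w,0)$ near the origin. Hence
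\[
G(w,t)=\big(w+O(|t|),\ t\,(\kappa(w)+O(|t|))\big),\qquad\det G'(w,t)=\kappa(w)+O(|t|),
\]
where $|\kappa|$ is bounded away from $0$ and $\infty$. The density $\psi$ of $(w,t)$ is proportional to $1/|t|$ on
\[
A_L=\{\|w\|_\infty\le1/L,\ e^{-2L}\le|t|\le e^{-L}\}.
\]
Pulled back by $\Psi_0$, the two laws have densities $\psi$ and $(\psi\circ G)|\det G'|$. The ratio of these is $1+O(e^{-L})$ whenever $(w,t)$ and $G(w,t)$ both lie in $A_L$. The map $G$ moves $w$ by $O(e^{-L})$ and $\ln|t|$ by $O(1)$. So $G(w,t)\notin A_L$ with probability $O(Le^{-L}+1/L)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Choose $L$ so that the distance in Lemma~\ref{lem:gadget} is at most $1/k^2$. The same bound then holds for fewer than $s+1$ points. Let $\beta=12\eps$ and $m=\lfloor cm_*\rfloor$ for a small constant $c>0$. Then $m\le k/2$, and $m\to\infty$ with $k$.

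Place $k$ independent gadgets far apart from each other. Each is independently \emph{heavy} with probability $m/k$, and \emph{light} otherwise. A heavy gadget has mass $1/m$ and is always a YES gadget. A light gadget has mass $\beta/k$. The light gadgets are all YES gadgets in the YES instance and all NO gadgets in the NO instance. Let $W$ be the total mass. Each label has mass $W/2$. Let $\p$ and $\q$ be the distributions of a point given that its label is $+1$ and $-1$, respectively.

In the YES instance, $\p=\q$. With probability $1-o(1)$, the number of heavy gadgets lies between $m/2$ and $3m/2$. Then $1/2\le W\le5/2$ and at least $k/4$ gadgets are light. In the NO instance, the translate of $F_w$ in each light gadget has discrepancy $\beta/(kW)$. So $\|\p-\q\|_{\Ak(\F)}\ge\beta/10>\eps$.

Suppose that we observe a Poisson process of labeled points whose intensity is $m$ times the mass. With probability $1-o(1)$ it contains at least $m/8$ points of each label. A tester with $m/8$ samples would therefore distinguish the two instances with probability $2/3-o(1)$. We show that the two laws of the process are too close for this.

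Let $P_0,P_1$ be the laws of the process in one gadget under the two instances. We bound $\int(\sqrt{P_0}-\sqrt{P_1})^2$. Outcomes with at most $s+1$ points contribute at most their $L^1$ distance, which is at most $2/k^2$.

For $j\ge s+2$, let $g_0,g_1$ be the densities of $j$ labeled points from the YES and NO gadgets. The unlabeled points have the same law in both, and the YES labels are uniform. So $g_1\le2^jg_0$, and $\int(g_1-g_0)^2/g_0\le2^j$. Put $x=m\beta/k\le1$. On outcomes with $j$ points, the heavy and light cases give, respectively,
\[
P_0\ge\frac mk\cdot\frac{e^{-1}}{j!}\,g_0\qquad\text{and}\qquad|P_1-P_0|\le\frac{x^j}{j!}\,|g_1-g_0| .
\]
Since $(\sqrt{P_0}-\sqrt{P_1})^2\le(P_1-P_0)^2/P_0$, these outcomes contribute at most
\[
\frac{ek}{m}\sum_{j\ge s+2}\frac{(2x^2)^j}{j!}=O\Big(\frac km\,x^{2s+4}\Big).
\]
Squared Hellinger distance is subadditive over the $k$ independent gadgets. For the whole process it is therefore at most
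\[
\frac2k+O\Big(\frac{m^{2s+3}\eps^{2s+4}}{k^{2s+2}}\Big)=\frac2k+O(c^{2s+3}).
\]
For small $c$ and large $k$, the total variation distance is below $1/4$. Hence $m_\F(k,\eps)>m/8$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

For convex shapes of finite VC dimension that may be moved and rotated freely, closeness testing is polynomially easier than learning exactly when the shapes are fat. For smooth algebraic fat shapes, the number of parameters determines the saving. Several quantitative questions remain. Our bounds for thin shapes differ by a factor of $\log^2k$. Our bounds for balls are tight only when the answer is at most $k$, and we do not determine the exponent for fat shapes with corners.

\begin{question}
Do $o(k)$ samples suffice for triangles in the plane at every constant accuracy?
\end{question}

\begin{question}
What is the sample complexity for balls when $\eps<k^{-1/(2d+6)}$? What is the exponent of $k$ for simplices of bounded aspect ratio?
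\end{question}

Axis-aligned rectangles can be arbitrarily thin and are still easy to test \cite{DKL24}, because their directions are restricted. A classification that includes them would have to account for both aspect ratio and direction.

\begin{question}
Which families of convex bodies that are closed only under translations admit closeness testers with $k^{1-\Omega(1)}$ samples?
\end{question}

\end{document}
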